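\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{\Large A priori bounds for planar Hamiltonian systems with measurable coefficients:\\ the critical curve between Brezis--Merle and Trudinger--Moser}
\author{Claude}
\date{Autonomous unpublished manuscript}
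\maketitle

\begin{abstract}
We determine for which exponents the bounded nonnegative solutions of the planar system $-\Delta u=a(x)\e^{v^\alpha}$, $-\Delta v=b(x)\e^{u^\beta}$ satisfy uniform a priori estimates, when $a,b$ are measurable with $\sup a\le A\inf a$ and $\sup b\le B\inf b$. The estimates hold if and only if $(\alpha,\beta)$ lies on or below a curve $\Gamma_{A,B}$, which is defined by a system of ordinary differential equations. For $A=B=1$ this curve is the hyperbola $1/\alpha+1/\beta=1$. For $A=B$ it crosses the diagonal at $1+A^{-1/2}$, and as $A\to+\infty$ it tends to the corner $\min\{\alpha,\beta\}=1$. The estimates extend to nonlinearities satisfying a one-sided growth condition. They hold in the interior of any domain without boundary conditions, and globally for the Dirichlet problem in any smooth bounded domain if the coefficients are Lipschitz near the boundary. They contain a theorem of Baldelli, Mancini and Romani on the line $\alpha+\beta=2$ in a disc. The proof combines a blow-up argument with symmetrization and a comparison principle for masses.
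\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain. We study nonnegative solutions of the Hamiltonian system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=a(x)f(v)&\mbox{in }\Omega\,,\\
-\Delta v=b(x)g(u)&\mbox{in }\Omega\,,
\end{cases}
\end{equation}
with or without the Dirichlet condition
\begin{equation}\label{dir}
u=v=0\quad\mbox{on }\partial\Omega\,.
\end{equation}
The model nonlinearities are
\begin{equation}\label{model}
f(t)=\e^{t^\alpha},\qquad g(t)=\e^{t^\beta}.
\end{equation}
For the variational theory the limiting growth is of Trudinger--Moser type. It is described by Ruf's hyperbola \cite{Ruf}
\begin{equation}\label{hyp}
\frac1\alpha+\frac1\beta=1\,,\qquad\mbox{that is,}\qquad(\alpha-1)(\beta-1)=1\,.
\end{equation}
Degree theory requires instead an $L^\infty$ bound valid for all solutions, see \cite{dFLN,QS}, and here a second, lower, threshold appears.

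For one equation, Brezis and Merle \cite{BM} showed that $\e^t$ is the limiting growth for the boundedness of distributional solutions, and they proved uniform estimates at this growth; see also \cite{ChenLi}, and \cite{LRU,MR} for other operators. Their theory allows measurable coefficients, and the oscillation of the coefficient enters its sharp constants. Indeed, Chen and Lin \cite{ChenLin} proved that entire solutions of $-\Delta U=a\,\e^U$ with $1\le a\le A$ have mass at least $4\pi(1+A^{-1/2})$, and they found the corresponding optimal form of Shafrir's $\sup+\inf$ inequality \cite{Sh}; see \cite{Cos} for singular weights. For smooth coefficients and growth up to $\e^{t^2}$, the blow-up of solutions with bounded energy is described in \cite{DT}. Bounds of energy type on simply connected domains were recently obtained in \cite{HWZ,CLPZ}, by means of Pohozaev identities.

For systems, de Figueiredo, do \'O and Ruf \cite{dFdOR} obtained a priori bounds when $\alpha+\beta<2$ or $\alpha=\beta=1$. Baldelli, Mancini and Romani \cite[Theorem 1.1]{BMR} reached the line $\alpha+\beta=2$, for constant coefficients in a disc. More generally, they treat nonlinearities for which $(f'/f)(g'/g)$ has a finite positive limit, under further conditions on the derivatives and a lower bound on the growth. They ask \cite[Section 6]{BMR} whether their growth condition is sharp, whether the disc can be replaced by a general domain, and whether the lower bound can be removed.

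In this paper we answer these questions and find the exact range of exponents in the setting of Brezis and Merle, that of bounded measurable coefficients. For bounded solutions the answer is in general given by neither of the two thresholds above, because \textit{the critical exponents depend on the oscillation of the coefficients}.

\subsection{Assumptions and main results}
Fix $A,B,\Lambda\ge1$. On the coefficients we consider the conditions
\begin{enumerate}
\item[$(C_1)$] $a,b:\Omega\to[\Lambda^{-1},\Lambda]$ are measurable, and $a(x)\le A\,a(y)$, $b(x)\le B\,b(y)$ whenever $|x-y|\le\Lambda^{-1}$;
\item[$(C_2)$] $\log a$ and $\log b$ are $\Lambda$-Lipschitz in $\{x\in\Omega:\dist(x,\partial\Omega)<\Lambda^{-1}\}$.
\end{enumerate}
On the nonlinearities, given $\alpha,\beta>0$, we consider
\begin{enumerate}
\item[$(H_1)$] $f,g:[0,+\infty)\to[0,+\infty)$ are nondecreasing and locally Lipschitz, and $f(t)/t\to+\infty$, $g(t)/t\to+\infty$ as $t\to+\infty$;
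\item[$(H_2)$] $t^{-\alpha}\log f(t)$ and $t^{-\beta}\log g(t)$ are nonincreasing for large $t$;
\item[$(H_3)$] $t^{-1}\log f(t)\to+\infty$ and $t^{-1}\log g(t)\to+\infty$ as $t\to+\infty$.
\end{enumerate}
Condition $(H_2)$ is one-sided: it says that $tf'/f\le\alpha\log f$ and $tg'/g\le\beta\log g$. Condition $(H_3)$ is needed only on the critical curve, which we now define. Let $D_r$ be the disc of radius $r$ centred at the origin, and consider the locally bounded radial solutions of
\begin{equation}\label{liou}
-\Delta U=\big(1+(A-1)\chi_{D_{r_1}}\big)\e^V,\qquad-\Delta V=\big(1+(B-1)\chi_{D_{r_2}}\big)\e^U\qquad\mbox{in }\R^2,
\end{equation}
where $r_1,r_2>0$ are arbitrary. Let $\cS_{A,B}$ be the set of pairs $(\alpha,\beta)$ for which one of these solutions satisfies
$$\int_{\R^2}(-\Delta V)<4\pi\alpha\qquad\mbox{and}\qquad\int_{\R^2}(-\Delta U)<4\pi\beta\,.$$
This set is open and
\begin{equation}\label{up}
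\overline{\cS_{A,B}}+(0,+\infty)^2\subset\cS_{A,B}\,.
\end{equation}
The \textit{critical curve} is $\Gamma_{A,B}:=\partial\cS_{A,B}$.

Unless stated otherwise, a \textit{solution} of \eqref{sys} is nonnegative and locally bounded, so it belongs to $W^{2,p}_{loc}$ for all $p<\infty$. Solutions of \eqref{sys}--\eqref{dir} are also continuous in $\overline\Omega$.

\begin{thm}\label{Thm_bound}
Assume $(H_1)$ and $(H_2)$ with $(\alpha,\beta)\notin\cS_{A,B}$. If $(\alpha,\beta)\in\Gamma_{A,B}$, assume also $(H_3)$.
\begin{enumerate}
\item[i)] For every compact $K\subset\Omega$ there is $C>0$ such that $u+v\le C$ in $K$, for all $a,b$ satisfying $(C_1)$ and all solutions of \eqref{sys}.
\item[ii)] If $\Omega$ is smooth, there is $C>0$ such that $\|u\|_\infty+\|v\|_\infty\le C$, for all $a,b$ satisfying $(C_1)$--$(C_2)$ and all solutions of \eqref{sys}--\eqref{dir}.
\end{enumerate}
\end{thm}

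Both conclusions fail for every other pair of exponents.

\begin{thm}\label{Thm_sharp}
Let $(\alpha,\beta)\in\cS_{A,B}$, let $f,g$ be given by \eqref{model}, and let $\Omega=D_1$. There are coefficients $a_k,b_k$ satisfying $(C_1)$--$(C_2)$ with a fixed $\Lambda$, and radial solutions $(u_k,v_k)$ of \eqref{sys}--\eqref{dir}, such that $u_k(0)\to+\infty$. If $(\alpha-1)(\beta-1)\le1$, the coefficients can be chosen independent of $k$. Otherwise they can be chosen constant in $x$.
\end{thm}

The next result locates the curve; see Figure \ref{fig}.

\begin{thm}\label{Thm_curve}
The set $\cS_{A,B}$ is contained in $(1,+\infty)^2$ and increases with $A$ and $B$. For $\alpha,\beta>1$ the following hold.
\begin{enumerate}
\item[i)] $(\alpha,\beta)\notin\cS_{A,B}$ if $(\alpha-1)(\beta-1)\le\frac1{AB}$, and $(\alpha,\beta)\in\cS_{A,B}$ if $(\alpha-1)(\beta-1)>\frac1{\min\{A,B\}}$. In particular $\Gamma_{1,1}$ is the hyperbola \eqref{hyp}.
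\item[ii)] $(\alpha,\alpha)\in\cS_{A,A}$ if and only if $\alpha>1+A^{-1/2}$.
\item[iii)] If $A>1$, $\alpha\ne\beta$ and $(\alpha-1)(\beta-1)=\frac1A$, then $(\alpha,\beta)\in\cS_{A,A}$.
\item[iv)] $(\alpha,\beta)\in\cS_{A,1}$ for all sufficiently large $A$.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[gray!15] (0,0)--(3.5,0)--(3.5,1)--(1,1)--(1,3.5)--(0,3.5)--cycle;
\draw[->] (0,0)--(3.7,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,3.7) node[above]{$\beta$};
\foreach \x in {1,2,3}{\draw (\x,0.04)--(\x,-0.04) node[below]{\small\x}; \draw (0.04,\x)--(-0.04,\x) node[left]{\small\x};}
\draw[red!80!black,very thick] (0,2)--(2,0);
\draw[dashed,thick,domain=-0.916:0.916,samples=50] plot ({1+exp(\x)},{1+1/exp(\x)});
\draw[blue,domain=-1.609:1.609,samples=50] plot ({1+0.5*exp(\x)},{1+0.5/exp(\x)});
\draw[blue,domain=-2.3:2.3,samples=50] plot ({1+0.25*exp(\x)},{1+0.25/exp(\x)});
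\fill (1.5,1.5) circle (1.2pt);
\end{tikzpicture}
\caption{The red segment is the line treated in \cite{BMR} and the dashed curve is $\Gamma_{1,1}$. The curve $\Gamma_{4,4}$ lies between the two blue hyperbolas and touches the upper one only at the marked point. The grey region is the one for distributional solutions.}\label{fig}
\end{figure}

For instance, if $A=B$ and $\alpha=\beta\ge1$, the model system satisfies a priori bounds if and only if
$$\alpha\le1+\frac1{\sqrt A}\,.$$
Taking $u=v$, we get bounds for $-\Delta u=a(x)\e^{u^\alpha}$ in the same range. Continuous positive coefficients satisfy $(C_1)$ for all $A,B>1$, so they are covered whenever $1/\alpha+1/\beta>1$.

The main theorem of \cite{BMR} is a particular case of Theorem \ref{Thm_bound}, see Example \ref{Ex}. It therefore holds in every smooth bounded domain and without its lower growth condition. That theorem also applies to distributional solutions. For these we show in Section \ref{Sec_distr} that, with continuous coefficients, the exact region is $\min\{\alpha,\beta\}\le1$.

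\vskip0.2truecm
Let us outline the proof of Theorem \ref{Thm_bound}. Suppose that the nonlinear terms reach a large value $\e^\ell$. As in \cite{MR,BMR}, we rescale each component so that the system resembles a Liouville system. The rescaled functions are nonnegative and superharmonic in a disc of radius about $\e^{\ell/2}$, and they equal $\alpha\ell$ and $\beta\ell$ at its centre. By the mean value argument of \cite{Sh}, their masses are essentially at most $4\pi\alpha$ and $4\pi\beta$.

The main work is the opposite inequality. Since the coefficients are only measurable, the Pohozaev identity and the classification in \cite{CK,CSW} cannot be used. Since the two components have different level sets, the isoperimetric inequality does not give a single differential inequality, as it does in the scalar case. We show that the rearrangements of the two components form a subsolution of an order-preserving problem for the mass functions. A monotone iteration then produces a solution of \eqref{liou} with the same masses. The use of mass functions after symmetrization is familiar from chemotaxis, see \cite{DN}. We carry out this construction on finite discs with quantitative errors, which allows us to include the curve itself.

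As in \cite{QS,BMR}, the estimates give existence. Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

\begin{thm}\label{Thm_ex}
In the setting of Theorem \ref{Thm_bound}(ii), assume that
$$\|a\|_\infty\limsup_{t\to0^+}\frac{f(t)}t<\lambda_1\qquad\mbox{and}\qquad\|b\|_\infty\limsup_{t\to0^+}\frac{g(t)}t<\lambda_1\,.$$
Then \eqref{sys}--\eqref{dir} has a positive solution.
\end{thm}

\noindent\textbf{Notation.} $D_r(x)$ is the open disc of radius $r$ and centre $x$, and $t^\pm=\max\{\pm t,0\}$. The letters $c,C$ denote positive constants which do not depend on the index of a sequence.

\section{Preliminary results}

\subsection{Elliptic estimates}
The first two lemmas follow classical lines \cite{dFLN,ChenLi,dFdOR}. Their proofs are in the Appendix. For a solution of \eqref{sys} we put
$$W:=\frac{f(v)}{1+u}+\frac{g(u)}{1+v}\,.$$

\begin{lemma}\label{L1}
Assume $(H_1)$ and $(C_1)$, and let $K\subset\Omega$ be compact. There is $C=C(K,\Omega,f,g,\Lambda)$ such that every solution of \eqref{sys} satisfies $\int_K(f(v)+g(u)+u^2+v^2)\le C$ and
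\begin{equation}\label{logest}
u(x)+v(x)\le C\log\frac1\rho+C\rho\sup_{D_\rho(x)}W\qquad\mbox{for }x\in K,\quad0<2\rho\le\min\{1,\dist(K,\partial\Omega)\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{Bdry}
Let $\Omega$ be smooth. There is a compact $K\subset\Omega$, depending only on $\Omega$ and $\Lambda$, such that, under $(H_1)$, $(C_1)$ and $(C_2)$, both components of any solution of \eqref{sys}--\eqref{dir} attain their maxima in $K$.
\end{lemma}

We denote by $w^*$ the decreasing rearrangement of $w$, regarded as a function of the area. The following is Talenti's inequality, applied in the set where $w$ exceeds its boundary maximum.

\begin{lemma}[\cite{Ta}]\label{Tal}
Let $D$ be a disc and $w\in H^2(D)$ with $-\Delta w\ge0$. If $0<s_1<s_2<|D|$ and $w^*(s_2)>\max_{\partial D}w$, then
$$w^*(s_1)-w^*(s_2)\le\int_{s_1}^{s_2}\Big(\sup_{Z\subset D,\,|Z|=s}\int_Z(-\Delta w)\Big)\frac{\dd s}{4\pi s}\,.$$
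\end{lemma}

\begin{lemma}[\cite{BM}, Theorem 1 and Corollary 1]\label{BMlem}
Let $w$ be the Green potential of $h\in L^1(\Omega)$. Then $\e^{p|w|}\in L^1(\Omega)$ for all $p>0$. If $p\|h\|_1\le4\pi-\delta$ with $\delta>0$, then $\int_\Omega\e^{p|w|}\le C(\delta,\Omega)$.
\end{lemma}

\subsection{Consequences of the assumptions}\label{Sec_conseq}
A \textit{distributional solution} of \eqref{sys}--\eqref{dir} is a pair such that $f(v),g(u)\in L^1(\Omega)$ and $u,v$ are the Green potentials of $af(v)$ and $bg(u)$. If $f(t)\le C\e^{Ct}$, Lemma \ref{BMlem} gives $f(v)\in L^2$. Hence $u$ is bounded, and then so is $v$, as observed in \cite{dFdOR}. Thus Theorem \ref{Thm_bound} covers distributional solutions as soon as one nonlinearity grows at most exponentially.

\begin{example}\label{Ex}
i) The functions equal to $t^{p}\e^{t^\alpha}$ and $t^{q}\e^{t^\beta}$ for large $t$, with $p,q\ge0$, satisfy $(H_2)$. They satisfy $(H_3)$ if $\alpha,\beta>1$, hence at every point of $\Gamma_{A,B}$.

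ii) Condition $(H_2)$ holds whenever $\limsup\frac{tf'}{f\log f}<\alpha$ and $\limsup\frac{tg'}{g\log g}<\beta$ at infinity. This allows powers, and functions which oscillate between polynomial and exponential growth.

iii) The nonlinearities of \cite[Theorem 1.1]{BMR} satisfy our $(H_1)$, and $f(t)\le C\e^{Ct}$. In case (i) of that theorem $f'/f$ and $g'/g$ have positive limits, so the two upper limits above equal $1$. In case (ii) the functions $f'/f$ and $g'/(tg)$ are nonincreasing for $t>t_0$, so
$$\log f(t)\ge(t-t_0)\frac{f'}f(t)-C,\qquad\log g(t)\ge\frac{t^2-t_0^2}{2t}\,\frac{g'}g(t)-C,$$
and the upper limits are at most $1$ and $2$. In both cases $(H_2)$ holds with $(\alpha,\beta)=(\frac54,3)$, which lies strictly below $\Gamma_{1,1}$.
\end{example}

\section{Scaling and limit system}

\subsection{The scaling}\label{Sec_scaling}
Assume $(H_1)$ and $(H_2)$, and suppose that the conclusion of Theorem \ref{Thm_bound}(i) fails along a sequence of coefficients and solutions. We omit the index $k$, take it large, and pass to subsequences when needed. By a covering argument and a translation, we may suppose that $\max_{\overline D_{r_0}}(u+v)\to+\infty$, where $\overline D_{4r_0}\subset\Omega$ and $8r_0\le\Lambda^{-1}$. In $D_{4r_0}$ we have $a_0\le a\le Aa_0$ and $b_0\le b\le Bb_0$, with numbers $a_0,b_0\in[\Lambda^{-1},\Lambda]$.

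By \eqref{logest}, $\sup_{D_{3r_0/2}}W\to+\infty$. Let $x_0$ maximize $(2r_0-|x|)^4W(x)$ in $\overline D_{2r_0}$, and let $M:=W(x_0)$. Then $(2r_0-|x_0|)^4M\to+\infty$. Hence $M\to+\infty$ and $W\le16M$ in $D_{2M^{-1/4}}(x_0)$. Put
$$D:=D_{M^{-1/4}}(x_0),\qquad H:=\sup_D(1+u+v),\qquad\ell:=\log(16MH),\qquad\lambda:=(M\ell)^{-1/2}.$$
Estimate \eqref{logest} with $\rho=1/M$ gives $H\le C\log M$. Therefore $\ell/\log M\to1$ and
\begin{equation}\label{ell}
f(v),\,g(u)\le\e^\ell\quad\mbox{in }D.
\end{equation}
Under $(H_3)$, \eqref{ell} implies $H=o(\ell)$. Since $\log\lambda^{-2}=\ell+\log\frac\ell{16H}$, we obtain
\begin{equation}\label{scale}
\log\lambda^{-2}-\ell\ge-C,\qquad\mbox{and}\qquad\log\lambda^{-2}-\ell\to+\infty\quad\mbox{if $(H_3)$ holds.}
\end{equation}

Let $S:=\max\{1,u(x_0)\}$ and $T:=\max\{1,v(x_0)\}$. For $|y|\le r_0/\lambda$, with $u,v$ evaluated at $x_0+\lambda y$, define
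$$U(y):=\frac{\beta\ell}S\,u,\qquad V(y):=\frac{\alpha\ell}T\,v,\qquad\phi(y):=\frac{\beta a_0f(v)}{MS},\qquad\psi(y):=\frac{\alpha b_0g(u)}{MT}.$$
Then
\begin{equation}\label{resc}
\phi\le-\Delta U\le A\phi,\qquad\psi\le-\Delta V\le B\psi,\qquad\phi(0)+\psi(0)\ge c\,.
\end{equation}
Consider the nondecreasing functions
$$\mu(R):=\frac1{4\pi}\int_{D_R}(-\Delta V),\qquad\nu(R):=\frac1{4\pi}\int_{D_R}(-\Delta U).$$
The circular means of $V$ and $U$ are nonnegative, and their derivatives are $-2\mu(R)/R$ and $-2\nu(R)/R$. Hence
\begin{equation}\label{jensen}
2\int_0^{r_0/\lambda}\mu(R)\frac{\dd R}R\le\alpha\ell,\qquad2\int_0^{r_0/\lambda}\nu(R)\frac{\dd R}R\le\beta\ell\,.
\end{equation}
The disc $D$ corresponds to $D_{R_*}$, where $R_*:=M^{1/4}\sqrt\ell$. Since $\log(r_0/(\lambda R_*))\ge\ell/5$, \eqref{jensen} yields
\begin{equation}\label{massbd}
\mu(R_*)+\nu(R_*)\le C\,.
\end{equation}

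\begin{lemma}\label{Resc}
We have $\phi+\psi\le C$ in $D_{R_*/2}$, and $\phi,\psi\ge c$ in $D_1$. Uniformly for $|y|\le\e^{\sqrt\ell}$,
\begin{equation}\label{rep}
U(y)-U(0)=\frac1{2\pi}\int_{D_{R_*}}\log\frac{|z|}{|y-z|}\,(-\Delta U(z))\dd z+o(1)
\end{equation}
and
\begin{equation}\label{logosc}
|U(y)-U(0)|\le C\log(2+|y|).
\end{equation}
Moreover $U(0)=\beta\ell$, and if $|y|,|y'|\le\e^{\sqrt\ell}$ and $U(y)\ge U(y')$, then
\begin{equation}\label{lip}
0\le\log\psi(y)-\log\psi(y')\le\frac{U(0)}{U(y')}\big(U(y)-U(y')\big).
\end{equation}
The same holds with $V,\phi,\alpha$ in place of $U,\psi,\beta$.
\end{lemma}

\begin{proof}
In $D_{R_*}$ the bound $W\le16M$ gives $\phi\le C(1+u)/S$. Thus $\phi\le C\ell$ and $\phi\le C(1+U/\ell)$. Write $U$ in this disc as the sum of the Green potential of $-\Delta U$ and a harmonic function $h\ge0$, with $h(0)\le\beta\ell$. The Green function satisfies $\mathcal G(y,z)\le\frac1{2\pi}\log\frac{2R_*}{|y-z|}$. By \eqref{massbd}, the potential is therefore at most $C\log R_*+C\sup\phi\le C\ell$. By Harnack's inequality $h\le C\ell$ in $D_{R_*/2}$. Hence $\phi\le C$ in $D_{R_*/2}$, and similarly $\psi\le C$.

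For $|y|\le\e^{\sqrt\ell}$ we have $|h(y)-h(0)|\le C\ell|y|/R_*=o(1)$, and the explicit formula for $\mathcal G$ gives
$$\mathcal G(y,z)-\mathcal G(0,z)=\frac1{2\pi}\log\frac{|z|}{|y-z|}+O(|y|/R_*).$$
This proves \eqref{rep}. The kernel in \eqref{rep} lies between $-\log(1+|y|/|z|)$ and $\log(1+|y|/|y-z|)$, so \eqref{logosc} follows from \eqref{massbd} and $\phi\le C$. The same arguments apply to $V$.

By \eqref{resc} and symmetry, we may suppose that $\psi(0)\ge c$. Then $g(u(x_0))\ge cM$, so $S\to+\infty$ and $U(0)=\beta\ell$. By \eqref{logosc}, $u/S\to1$ uniformly for $|y|\le\e^{\sqrt\ell}$. On the corresponding range of $u$, $(H_2)$ and \eqref{ell} give $(\log g)'(s)\le\beta\ell/s$ a.e. Integrating, we get \eqref{lip}.

Suppose that $\phi\to0$ locally uniformly. For $R>2|y|$, the region $|z|>R$ contributes $O(|y|/R)$ to \eqref{rep}. Hence $U-U(0)\to0$ locally uniformly, and $\psi/\psi(0)\to1$ locally uniformly by \eqref{lip}. This contradicts \eqref{massbd}. Therefore $\phi\ge c$ along a bounded sequence of points. At these points $v\to+\infty$, while $v\le2T$ by \eqref{logosc} for $V$. Thus $T\to+\infty$, and we get $V(0)=\alpha\ell$ and \eqref{lip} for $V,\phi$ as before. Finally, \eqref{logosc} and \eqref{lip} give $\phi,\psi\ge c$ in $D_1$.
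\end{proof}

\subsection{The radial Liouville system}
This subsection and the next are independent of the sequence above. Let $\ca:\R\to[1,A]$ and $\cb:\R\to[1,B]$ be measurable functions of $t=\log|x|^2$. For a locally bounded radial solution of $-\Delta U=\ca\e^V$, $-\Delta V=\cb\e^U$, put $m=-V_t$, $n=-U_t$, $X=\frac14\e^{t+V}$ and $Y=\frac14\e^{t+U}$. The system is equivalent to
\begin{equation}\label{ode}
n'=\ca X,\qquad m'=\cb Y,\qquad X'=(1-m)X,\qquad Y'=(1-n)Y,
\end{equation}
where $m,n$ vanish at $-\infty$, and $\e^{-t}X$, $\e^{-t}Y$ have positive limits there. The \textit{masses} are
$$\mu:=m(+\infty)=\frac1{4\pi}\int_{\R^2}(-\Delta V),\qquad\nu:=n(+\infty)=\frac1{4\pi}\int_{\R^2}(-\Delta U).$$
We call the solution a \textit{bubble} if both are finite. If $\mu\le1$, then $X$ is nondecreasing and $\nu=+\infty$. If $\mu>1$, then $X$ decays exponentially and $\nu<+\infty$. The symmetric statements also hold, so bubbles are exactly the solutions with $\mu,\nu>1$.

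We say that $\ca$ is a \textit{step} if $\ca=A$ for $t<t_a$ and $\ca=1$ for $t>t_a$, for some $t_a\in\R$. Steps $\cb$ are defined in the same way, with $B$ and $t_b$. A \textit{step bubble} is a bubble whose coefficients are steps. These are the solutions which define $\cS_{A,B}$.

With $P:=1-n$ and $Q:=1-m$, for all constants $\kappa_1,\kappa_2$ we have
\begin{equation}\label{energy}
(PQ+\kappa_1X+\kappa_2Y)'=(\kappa_1-\ca)QX+(\kappa_2-\cb)PY.
\end{equation}
For a bubble, the quantity on the left tends to $1$ at $-\infty$ and to $(\mu-1)(\nu-1)$ at $+\infty$. In particular $(\mu-1)(\nu-1)=1$ for constant coefficients, which is the mass identity of \cite{CK,CSW}.

\begin{lemma}\label{Shoot}
For $\vartheta>0$, consider the solution of \eqref{ode} with $\e^{-t}(X,Y)\to(\vartheta,1)$ at $-\infty$. For each $\varrho>0$ there is exactly one $\vartheta$ for which it is a bubble with $\nu=\varrho\mu$. This $\vartheta$ and the masses depend continuously on $(\ca,\cb,\varrho)$, with respect to a.e.\ convergence of the coefficients.
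\end{lemma}

\begin{proof}
The solution is global because $X\le\vartheta\e^t$ and $Y\le\e^t$. On each half-line $(-\infty,t]$ it depends continuously on $(\vartheta,\ca,\cb)$. In particular the masses are lower semicontinuous. For a bubble, $m,n>1$ at some time. Nearby solutions then have uniformly exponentially small tails, so the masses are finite and continuous near a bubble.

Let $\tilde\vartheta>\vartheta$. As long as $\tilde X>X$, we have successively $\tilde n>n$, $\tilde Y<Y$ and $\tilde m<m$, so $\tilde X/X$ increases. These inequalities therefore hold on $\R$. Thus $n(t)$ is strictly increasing and $m(t)$ is strictly decreasing in $\vartheta$, and so are the respective masses when they are finite.

The sets $\{\vartheta:\nu>1\}$ and $\{\vartheta:\mu>1\}$ are open and cover $(0,+\infty)$. Since $X\ge\vartheta\e^{t-B}$ for $t\le0$, we have $\nu\to+\infty$ as $\vartheta\to+\infty$. As $\vartheta\to0$ we have $Y\to\e^t$, so $\mu\to+\infty$. Hence the two sets intersect in a nonempty interval $(\vartheta_-,\vartheta_+)$. If $\vartheta_+$ is finite, then $\mu\le1$ and $\nu=+\infty$ at $\vartheta_+$. So in every case $\nu\to+\infty$ as $\vartheta\uparrow\vartheta_+$. Likewise $\mu\to+\infty$ as $\vartheta\downarrow\vartheta_-$. Thus $\nu/\mu$ increases strictly from $0$ to $+\infty$ on this interval, and all the assertions follow.
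\end{proof}

For a measurable function $m$ with $0\le m\le C\e^t$, set
$$E[m](t):=\exp\Big(t-\int_{-\infty}^tm\Big).$$
We shall use an elementary fact: if $p,q$ are positive and integrable on $(-\infty,\tau)$, where $\tau\le+\infty$, and $q/p$ is nonincreasing, then
\begin{equation}\label{ratio}
\frac{\int_{-\infty}^tp}{\int_{-\infty}^\tau p}\le\frac{\int_{-\infty}^tq}{\int_{-\infty}^\tau q}\qquad\mbox{for }t<\tau.
\end{equation}
The following comparison principle is our main tool.

\begin{prop}\label{Comp}
Let $m,n$ be measurable with $0\le m,n\le C\e^t$, and let $X=c_1E[m]$, $Y=c_2E[n]$ with $c_1,c_2>0$. Suppose that, for some $\mu,\nu\in\R$ and all $t\in\R$,
\begin{equation}\label{sub}
n(t)\le\min\Big\{A\int_{-\infty}^tX,\ \nu-\int_t^{+\infty}X\Big\},\qquad m(t)\le\min\Big\{B\int_{-\infty}^tY,\ \mu-\int_t^{+\infty}Y\Big\}.
\end{equation}
Then $(\mu,\nu)\in\overline{\cS_{A,B}}$. If $(\mu-1)(\nu-1)<1$, there is a step bubble with masses exactly $(\mu,\nu)$.
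\end{prop}

\begin{proof}
We have $\int_\R X\le\nu$ and $m\le\mu$, so $\mu>1$. Likewise $\nu>1$. Let $t_a,t_b\to-\infty$ in Lemma \ref{Shoot}. This shows that every point of the hyperbola \eqref{hyp} is a limit of masses of step bubbles, and settles the case $(\mu-1)(\nu-1)\ge1$. From now on $(\mu-1)(\nu-1)<1$.

We claim that there are steps $\ca,\cb$ such that
\begin{equation}\label{sub2}
n\le\mathcal N[m]:=\nu\,\frac{\int_{-\infty}^t\ca E[m]}{\int_\R\ca E[m]},\qquad m\le\mathcal M[n]:=\mu\,\frac{\int_{-\infty}^t\cb E[n]}{\int_\R\cb E[n]}.
\end{equation}
If $\int_\R X<\nu<A\int_\R X$, choose $t_a$ so that $\int_\R\ca X=\nu$. Then $\mathcal N[m]$ equals the first entry of the minimum in \eqref{sub} for $t\le t_a$, and the second for $t\ge t_a$. In the remaining cases $\nu=\int_\R X$ or $\nu\ge A\int_\R X$. Then \eqref{sub} gives $n\le\nu\int_{-\infty}^tX/\int_\R X$, and by \eqref{ratio} any step will do. The choice of $\cb$ is analogous. We now fix $\ca$ and $\cb$. By \eqref{ratio}, the maps $\mathcal N$ and $\mathcal M$ preserve the pointwise order.

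Next we construct an upper barrier. By Lemma \ref{Shoot} there is a bubble $(\bar m,\bar n,\bar X,\bar Y)$ with unit coefficients and masses $\bar\mu>\mu$, $\bar\nu>\nu$. Let $\bar m_s:=\bar m(\cdot+s)$ and $\bar n_s:=\bar n(\cdot+s)$. Since $m\le\min\{C\e^t,\mu\}$ and $\bar m\ge\min\{c\,\e^t,\mu\}$, we have $m\le\bar m_s$ for large $s$. Similarly $n\le\bar n_s$. The function $E[\bar m_s]$ is a multiple of $\bar X(\cdot+s)=\bar n_s'$. Also $\ca\le A$, with equality for $t<t_a$. Hence, for large $s$,
$$\mathcal N[\bar m_s]\le\frac\nu{\bar n(t_a+s)}\,\bar n_s\le\bar n_s,\qquad\mbox{and likewise}\qquad\mathcal M[\bar n_s]\le\bar m_s\,.$$

Starting from $(m_0,n_0)=(m,n)$, define $(m_{j+1},n_{j+1}):=(\mathcal M[n_j],\mathcal N[m_j])$. This sequence is nondecreasing by \eqref{sub2}, and it is bounded by $(\bar m_s,\bar n_s)$. Since $E[m_j]\le E[m]$ and $E[n_j]\le E[n]$, dominated convergence shows that its limit $(m_\infty,n_\infty)$ is a fixed point. Together with $\nu E[m_\infty]/\int_\R\ca E[m_\infty]$ and $\mu E[n_\infty]/\int_\R\cb E[n_\infty]$, it solves \eqref{ode} and has masses $(\mu,\nu)$.
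\end{proof}

Note that every bubble with $1\le\ca\le A$ and $1\le\cb\le B$ satisfies \eqref{sub}, with $(\mu,\nu)$ equal to its masses or to any larger pair.

\subsection{The critical curve: Proof of Theorem \ref{Thm_curve}}
Bubbles have $\mu,\nu>1$, so $\cS_{A,B}\subset(1,+\infty)^2$. The last observation and \eqref{up} give the monotonicity in $A$ and $B$.

For a bubble, let $t_1$ and $t_2$ be the zeros of the decreasing functions $P$ and $Q$. By symmetry suppose $t_1\le t_2$. In \eqref{energy} take $(\kappa_1,\kappa_2)$ equal to $(A,B)$ on $(-\infty,t_1)$, to $(A,1)$ on $(t_1,t_2)$, and to $(1,1)$ on $(t_2,+\infty)$. The right-hand side is always nonnegative, so
$$1\le(AX+BY)(t_1)\le B(AX+Y)(t_2)\le AB(X+Y)(t_2)\le AB(\mu-1)(\nu-1).$$
This proves the first assertion of (i).

For the second we may assume $A=B$, by monotonicity. Take the bubble of Lemma \ref{Shoot} with $\varrho=\beta/\alpha$ and steps with $t_a=t_b=s$. Using \eqref{energy} on each side of $s$, we find
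$$(\mu-1)(\nu-1)=\frac1A+\Big(1-\frac1A\Big)P(s)Q(s).$$
As $s\to\pm\infty$ the bubble converges to one with constant coefficients. Hence $(P+Q)(s)$ is positive for $s\ll0$ and negative for $s\gg0$. Choose $s$ so that it vanishes. Then $(\mu-1)(\nu-1)\le1/A$. Since $(\mu,\nu)$ and $(\alpha,\beta)$ lie on the same ray, (i) follows. As $\ca=\cb$, the value $\vartheta=1$ gives $m\equiv n$. If $\alpha\ne\beta$, then $\vartheta\ne1$, and the monotonicity in $\vartheta$ gives $P(s)\ne Q(s)$. Thus $P(s)Q(s)<0$, which proves (iii).

To prove (iv), choose $1<\mu<\alpha$ and $1<\nu'<\nu<\beta$. Set $n:=\min\{\e^t,\nu'\}$ and $Y:=c_2E[n]$ with $\int_\R Y=\mu$. Then set $m:=\int_{-\infty}^tY$ and $X:=c_1E[m]$ with $\int_\R X=\nu-\nu'$. Condition \eqref{sub} holds with $B=1$ and all large $A$, and (iv) follows.

It remains to prove (ii). One implication is contained in (i). Suppose that $(\alpha,\alpha)\in\cS_{A,A}$ with $\alpha\le1+A^{-1/2}$. By Proposition \ref{Comp} there is a step bubble with $\mu=\nu<\alpha$. This contradicts the following lemma, which is proved in the Appendix.\qed

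\begin{lemma}\label{Diag}
If $A=B$, every step bubble with $\mu=\nu$ satisfies $(\mu-1)^2\ge1/A$.
\end{lemma}

\section{The blow-up argument: Proof of Theorem \ref{Thm_bound}}
We return to the sequence of Section \ref{Sec_scaling}. Fix $\theta\ge1$ with $(\theta\alpha,\theta\beta)\notin\cS_{A,B}$. We take $\theta>1$ if $(\alpha,\beta)\notin\Gamma_{A,B}$, and $\theta=1$ otherwise.

\subsection{A lower bound for the masses}
\begin{prop}\label{Mass}
There are $C,\delta>0$ such that, for large $k$ and all $1\le R\le\e^{\sqrt\ell}$, with $\eta:=R^{-\delta}+\ell^{-1}$,
$$\mu(R)\le\theta\alpha\ \Longrightarrow\ \nu(R)\ge\theta\beta-C\eta\,,\qquad\quad\nu(R)\le\theta\beta\ \Longrightarrow\ \mu(R)\ge\theta\alpha-C\eta\,.$$
\end{prop}

\begin{proof}
By enlarging $C$, we may assume that $R$ exceeds any fixed constant. All constants below are independent of $R$ and $k$.

\textit{Step 1: choice of a circle.} The average of $\log^+\frac s{|r-s|}$ over $r\in[R/2,R]$ is bounded uniformly in $s>0$ and $R$. By \eqref{massbd} and Fubini's theorem, there is $r\in[R/2,R]$ such that
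$$\int_{D_{R_*}}\log^+\frac{|z|}{|r-|z||}\,(\phi+\psi)\dd z\le C.$$
Let $|y|=r$ in \eqref{rep}. The region $|z|\ge1$ contributes at most $C$. Since $\phi\ge c$ in $D_1$, this disc contributes at most $-c\log(r-1)$. Thus $U-U(0)\le C-c\log R$ on $\partial D_r$, and the same holds for $V$.

We take rearrangements in $D_r$. Applying \eqref{logosc} in the centred disc of area $\e^t<|D_r|$, we get
\begin{equation}\label{rearr}
U^*(\e^t)\ge U(0)-C(1+t^+),\qquad V^*(\e^t)\ge V(0)-C(1+t^+).
\end{equation}
So there is a fixed $\delta_1\in(0,1)$ such that, with $\tau:=\delta_1\log R\le\sqrt\ell$,
$$U^*(\e^\tau)>\max_{\partial D_r}U,\qquad V^*(\e^\tau)>\max_{\partial D_r}V.$$

\textit{Step 2: symmetrization.} For $t\le\tau$ let $X(t):=\frac1{4\pi}\e^t\phi^*(\e^t)$ and $Y(t):=\frac1{4\pi}\e^t\psi^*(\e^t)$, and set
$$n(t):=\min\Big\{A\int_{-\infty}^tX,\ \nu(R)-\int_t^\tau X\Big\},\qquad m(t):=\min\Big\{B\int_{-\infty}^tY,\ \mu(R)-\int_t^\tau Y\Big\}.$$
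Extend $m$ and $n$ by their values at $\tau$ for $t>\tau$. They are nondecreasing, and $0\le m,n\le C\min\{\e^t,1\}$ by Lemma \ref{Resc} and \eqref{massbd}. If $Z\subset D_r$ has area $\e^t\le\e^\tau$, then \eqref{resc} gives
$$\int_Z(-\Delta V)\le B\int_0^{\e^t}\psi^*,\qquad\int_Z(-\Delta V)\le4\pi\mu(R)-\int_{D_r\setminus Z}\psi\le4\pi\mu(R)-\int_{\e^t}^{\e^\tau}\psi^*.$$
Hence $\int_Z(-\Delta V)\le4\pi m(t)$. By Lemma \ref{Tal}, the map $t\mapsto V^*(\e^t)$ is Lipschitz on $(-\infty,\tau]$, with derivative at least $-m$. Now $\phi$ is a continuous nondecreasing function of $V$, so $\phi^*$ is the same function of $V^*$. From \eqref{lip} for $V,\phi$, together with \eqref{rearr} and $V(0)=\alpha\ell$, we obtain
\begin{equation}\label{diffineq}
(\log X)'\ge1-\widehat m\quad\mbox{a.e.\ in }(-\infty,\tau),\qquad\mbox{where}\quad\widehat m:=\Big(1+C\,\frac{1+t^+}\ell\Big)m\,.
\end{equation}
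The same holds for $Y$ and $n$.

\textit{Step 3: decay.} Since $\phi\ge c$ in $D_1$, we have $X(0)\ge c$. Let $\sigma\in(0,1)$, and take $R$ and $k$ so large that $\tau\ge1/\sigma$ and $\widehat m\le m+\sigma$ on $(-\infty,\tau]$. If $m(1/\sigma)\le1+\sigma$, then \eqref{diffineq} gives $X\ge c\,\e^{-2}$ on $[0,1/\sigma]$, so $\nu(R)\ge c\,\e^{-2}/\sigma$. We fix $\sigma$ so small that this, and the analogous inequality for $\mu(R)$, contradict \eqref{massbd}. Then $m,n\ge1+\sigma$ for $t\ge1/\sigma$. Consequently
\begin{equation}\label{decay}
E[(1-\eps)m]+E[(1-\eps)n]\le C\e^{-\sigma|t|/2}\quad\mbox{in }\R,\qquad\mbox{for }0\le\eps\le\sigma/4.
\end{equation}
We set $\delta:=\sigma\delta_1/2$.

\textit{Step 4: comparison.} Define $c_1$ by $c_1\int_{-\infty}^\tau E[\widehat m]=\int_{-\infty}^\tau X$. Then $c_1\le C$, because $E[\widehat m]\ge c\,\e^t$ for $t\le0$. By \eqref{diffineq} the quotient $E[\widehat m]/X$ is nonincreasing, so \eqref{ratio} gives
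$$\int_{-\infty}^tX\le c_1\int_{-\infty}^tE[\widehat m],\qquad\int_t^\tau X\ge c_1\int_t^\tau E[\widehat m]\qquad\mbox{for }t\le\tau.$$
For $0\le\eps\le\sigma/4$ put $X_\eps:=c_1E[(1-\eps)m]$. Since $1-\e^{-s}\le s$, for $t\le\tau$ we have
$$0\le X_\eps-c_1E[\widehat m]\le X_\eps\int_{-\infty}^t\big(\widehat m-(1-\eps)m\big)\le C(\eps+\ell^{-1})(1+t^+)^2X_\eps\,.$$
By \eqref{decay}, the integral of the right-hand side is at most $C(\eps+\ell^{-1})$, and $\int_\tau^{+\infty}X_\eps\le CR^{-\delta}$. It follows that, for a constant $C_0$ and all $t\in\R$,
$$n(t)\le\min\Big\{A\int_{-\infty}^tX_\eps,\ \ \nu(R)+C_0(\eps+\eta)-\int_t^{+\infty}X_\eps\Big\}.$$
The same argument with $\eps=0$ provides a function $Y_0=c_2E[n]$ such that
$$m(t)\le\min\Big\{B\int_{-\infty}^tY_0,\ \ \mu(R)+C_0\eta-\int_t^{+\infty}Y_0\Big\}.$$
Multiply the last inequality by $1-\eps$. Proposition \ref{Comp}, applied to $(1-\eps)m$, $n$, $X_\eps$ and $(1-\eps)Y_0$, yields
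$$\Big((1-\eps)\big(\mu(R)+C_0\eta\big),\ \nu(R)+C_0(\eps+\eta)\Big)\in\overline{\cS_{A,B}}\,.$$

Suppose that $\mu(R)\le\theta\alpha$. Choose $\eps:=C_0\eta/(\theta\alpha)$, which is admissible for large $R$ and $k$. The first coordinate is then at most $(1-\eps^2)\theta\alpha<\theta\alpha$. Since $(\theta\alpha,\theta\beta)\notin\cS_{A,B}$, \eqref{up} forces the second coordinate to be at least $\theta\beta$. This proves the first implication, and the second is symmetric.
\end{proof}

\subsection{Conclusion}
Suppose first that $\mu(R)\ge\theta\alpha$ or $\nu(R)\ge\theta\beta$ for some $R\in[1,\e^{\sqrt\ell}]$, and let $R_1$ be the smallest such radius. By symmetry we may assume $\nu(R_1)\ge\theta\beta$. If there is no such radius, set $R_1:=\e^{\sqrt\ell}$; then $\nu(R_1)\ge\theta\beta-C/\ell$ by Proposition \ref{Mass}. In both cases we use Proposition \ref{Mass} for $R<R_1$ and the monotonicity of $\nu$ for $R\ge R_1$. This gives
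$$\nu(R)\ge\theta\beta-C(R^{-\delta}+\ell^{-1})\qquad\mbox{for all }1\le R\le r_0/\lambda\,.$$
Insert this into \eqref{jensen}. Since $\log\lambda^{-2}\le C\ell$, we obtain
$$\theta\log\lambda^{-2}\le\ell+C\,.$$
If $\theta>1$, this contradicts the first statement in \eqref{scale}. If $\theta=1$, then $(H_3)$ holds and it contradicts the second. Part (i) of Theorem \ref{Thm_bound} is proved. Part (ii) follows from (i) and Lemma \ref{Bdry}.\qed

\section{Sharpness: Proof of Theorem \ref{Thm_sharp}}
Let $(\alpha,\beta)\in\cS_{A,B}$, so that $\alpha,\beta>1$, and let $f,g$ be as in \eqref{model}. We extend $f$ and $g$ by $1$ to negative arguments. For radial functions we use the variable $\tau=-\log|x|^2$, in which $\Delta=4\e^\tau\partial_\tau^2$.

\subsection{Case \texorpdfstring{$(\alpha-1)(\beta-1)\le1$}{1}}
In this case $AB>1$, by Theorem \ref{Thm_curve}(i).

\textit{Step 1: the coefficients.} By Proposition \ref{Comp} there is a step bubble with masses $(\theta\alpha,\theta\beta)$ for some $\theta<1$. After a translation in $t$, it is normalized as in Lemma \ref{Shoot}. Restrict its coefficients to $[-N,N)$, and let $\ca,\cb$ be their $2N$-periodic extensions. For
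$$\xi=(s,\varrho)\in\mathcal Q:=[0,N]\times[\beta/\alpha-\eps_1,\beta/\alpha+\eps_1],$$
let $\vartheta(\xi),\mu(\xi),\nu(\xi)$ be given by Lemma \ref{Shoot} for $\ca(\cdot+s)$, $\cb(\cdot+s)$ and $\varrho$.

As $N\to+\infty$, the coefficients with $s=0$ converge to the original steps. Those with $s=N$ converge to functions which jump at $0$ from $1$ to $A$ and from $1$ to $B$. For the latter, \eqref{energy} gives
$$(\mu-1)(\nu-1)=1+(A-1)X(0)+(B-1)Y(0)>1\ge(\alpha-1)(\beta-1).$$
We can therefore fix $N$ large and then $\eps_1$ small, so that $\mu<\alpha$ on the side $s=0$ of $\mathcal Q$ and $\mu>\alpha$ on the side $s=N$. On the two other sides $\nu/\beta-\mu/\alpha$ has opposite strict signs. Put
$$\Psi(\xi):=\Big(1-\frac{\mu(\xi)}\alpha,\ 1-\frac{\nu(\xi)}\beta\Big).$$
Every continuous map uniformly close to $\Psi$ has a zero in $\mathcal Q$. This follows from the Poincar\'e--Miranda theorem, applied to the first component and to the difference of the components. We take
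$$a(x):=4\kappa\,\ca(\log|x|^2),\qquad b(x):=4\kappa\,\cb(\log|x|^2),$$
with a constant $\kappa>0$ to be chosen. These functions are constant near $\partial D_1$, and they satisfy $(C_1)$--$(C_2)$ for some $\Lambda$.

\textit{Step 2: the inner region.} For a large integer $k$ and $\xi\in\mathcal Q$, let $L:=2Nk-s$ and $t:=L-\tau$. For a radial solution of \eqref{sys} set $\hat u:=L^{-1/\beta}u$, $\hat v:=L^{-1/\alpha}v$ and
$$n:=-\beta L\hat u_t,\quad m:=-\alpha L\hat v_t,\quad X:=\kappa\beta L^{1-1/\beta}\e^{t-L}f(v),\quad Y:=\kappa\alpha L^{1-1/\alpha}\e^{t-L}g(u).$$
While $u,v>0$, these functions satisfy
$$n'=\ca(t+s)X,\quad m'=\cb(t+s)Y,\quad X'=(1-\hat v^{\alpha-1}m)X,\quad Y'=(1-\hat u^{\beta-1}n)Y.$$
Choose the values of $u,v$ at $x=0$ so that $\e^{-t}(X,Y)\to(\vartheta(\xi),1)$ at $-\infty$. Then $\hat u,\hat v=1+o(1)$ at $x=0$. Here and below, limits as $k\to+\infty$ are uniform in $\xi$. On each half-line $(-\infty,t_1]$, the functions $(m,n,X,Y)$ converge to the bubble associated with $\xi$.

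By compactness of $\mathcal Q$, there are $t_1,\sigma>0$ such that $m(t_1),n(t_1)\ge1+2\sigma$ for large $k$. For $t\ge t_1$, as long as $\hat v^{\alpha-1},\hat u^{\beta-1}\ge\frac{1+\sigma}{1+2\sigma}$, we have
$$X+Y\le C\e^{-\sigma t},\qquad m+n\le C,\qquad\hat u,\hat v\ge1-o(1)-Ct/L\,.$$
These estimates therefore persist up to $t=\eps L$, for some $\eps\in(0,1)$ which depends only on the limiting bubbles, and not on $\kappa$. At $t=\eps L$ we find
\begin{equation}\label{match}
m=\mu+o(1),\quad n=\nu+o(1),\quad\hat v=1-\frac{\eps\mu}\alpha+o(1),\quad\hat u=1-\frac{\eps\nu}\beta+o(1).
\end{equation}

\textit{Step 3: the outer region.} This is the interval $0\le\tau\le\tau_1:=(1-\eps)L$. Choose $\delta>0$ with $(1-\eps)^{\min\{\alpha,\beta\}-1}<1-2\delta$, and then $C_0$ such that
\begin{equation}\label{cap}
f(1+w)\le C_0\exp\Big(\frac{1-\delta}{1-2\delta}\,w^\alpha\Big),\qquad g(1+w)\le C_0\exp\Big(\frac{1-\delta}{1-2\delta}\,w^\beta\Big)\qquad\mbox{for }w\ge0.
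\end{equation}
Fix $\kappa:=\delta^2/(C_0\max\{A,B\})$. We continue the solution from $\tau=\tau_1$ to $\tau=0$, replacing $f(v)$ and $g(u)$ by their minima with $C_0\e^{(1-\delta)\tau}$. Then $|u_{\tau\tau}|,|v_{\tau\tau}|\le\delta^2\e^{-\delta\tau}$. Hence $u$ and $v$ lie below their tangent lines at $\tau_1$, at distance at most $1$. By \eqref{match},
$$(\hat v,\hat u)\big|_{\tau=0}=\Psi(\xi)+o(1).$$
The left-hand side is continuous in $\xi$, so for large $k$ it vanishes at some $\xi_k\in\mathcal Q$. In particular $\mu(\xi_k)\to\alpha$ and $\nu(\xi_k)\to\beta$.

For $\xi=\xi_k$, the tangent line to $v$ is at most $1$ at $\tau=0$, and its slope is $(1+o(1))L^{1/\alpha-1}$. Thus $0\le v\le1+w$ on $[0,\tau_1]$, where
$$w^\alpha=(1+o(1))(\tau/L)^{\alpha-1}\tau\le(1-2\delta)\tau\,.$$
By \eqref{cap}, $f(v)\le C_0\e^{(1-\delta)\tau}$, and the same holds for $g(u)$. The truncation is therefore inactive. We have found solutions of \eqref{sys}--\eqref{dir}, with fixed coefficients, whose values at $x=0$ tend to $+\infty$.

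\subsection{Case \texorpdfstring{$(\alpha-1)(\beta-1)>1$}{2}}
Here we use radial shooting; see \cite{AP,Na} for supercritical scalar equations. Take $a=b=4$, so that
$$-u''=\e^{-\tau}f(v),\qquad-v''=\e^{-\tau}g(u),$$
and prescribe the values $S,T>0$ of $u,v$ at $x=0$. Both functions are concave and increasing in $\tau$. Each has one simple zero, which depends continuously on $T$. Going outwards, $v$ vanishes first if $T$ is small, and $u$ vanishes first if $T$ is large. So for each $S$ there is $T$ for which they vanish at the same point $\tau_0=-\log R^2$. Since $f(t),g(t)\ge t$, testing with the first eigenfunction of $D_R$ gives $R\le C$. We claim that $\tau_0$ is bounded above as $S\to+\infty$. The functions $u(Rx),v(Rx)$ then prove the theorem, with $a=b=4R^2$.

Suppose that $\tau_0\to+\infty$ along a sequence $S\to+\infty$. Choose $\theta_1>1/\beta$ and $\theta_2>1/\alpha$ with $\theta_1+\theta_2<1$. Let $F,G$ be the primitives of $f,g$ which vanish at $0$, and define
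$$\Pi:=\tau\big(u'v'+\e^{-\tau}(F(v)+G(u))\big)-\theta_1uv'-\theta_2vu'.$$
Then $\Pi(+\infty)=0$, and for $\tau\ge\tau_0$ differentiation gives
$$\Pi'\ge\e^{-\tau}\big(\theta_1ug(u)-\tau G(u)\big)+\e^{-\tau}\big(\theta_2vf(v)-\tau F(v)\big).$$
We have $tg/(G\log G)\to\beta$ and $tf/(F\log F)\to\alpha$. Hence, for a small $\delta>0$ and large $\tau$, the first bracket is nonnegative if $G(u)\ge\e^{(1-\delta)\tau}$, and the second is nonnegative if $F(v)\ge\e^{(1-\delta)\tau}$. So $\Pi'\ge-2\tau\e^{-\delta\tau}$, and
\begin{equation}\label{Pi}
\Pi(\tau)\le C\tau\e^{-\delta\tau}\qquad\mbox{for }\tau\ge\tau_0.
\end{equation}

The function $u-\tau u'$ is negative at $\tau_0$ and has derivative $\tau\e^{-\tau}f(v)$. Since $\tau_0$ is large, $u\le1+\tau u'$ holds on any interval $[\tau_0,\bar\tau]$ on which $v^\alpha\le\tau/2$. Symmetrically, $v\le1+\tau v'$ holds as long as $u^\beta\le\tau/2$. As $u-\tau u'\to S>1$, there is a first $\tau_1>\tau_0$ at which $\max\{v^\alpha,u^\beta\}=\tau/2$. By symmetry suppose $v(\tau_1)^\alpha=\tau_1/2$. Then $\tau_1v'(\tau_1)\to+\infty$.

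We also have $\tau_1u'(\tau_1)\to+\infty$. Otherwise, fix $J$ with $J^{\alpha-1}=8$. Along a subsequence, concavity gives $u\le C$ on $[\tau_0,J\tau_1]$. Then $v\le1+\tau v'$ on this interval, that is, $(v-1)/\tau$ is nondecreasing there. Hence $v(J\tau_1)^\alpha\ge J^\alpha\tau_1/4=2J\tau_1$, and
$$u'(\tau_1)\ge\int_{J\tau_1}^{+\infty}\e^{-\tau}f(v)\dd\tau\ge\e^{J\tau_1},$$
a contradiction. At $\tau_1$ we therefore have $u\le(1+o(1))\tau u'$ and $v\le(1+o(1))\tau v'$. It follows that
$$\Pi(\tau_1)\ge(1-\theta_1-\theta_2-o(1))\,\tau_1u'(\tau_1)v'(\tau_1)\ge\frac1{\tau_1}\,.$$
This contradicts \eqref{Pi} and completes the proof of Theorem \ref{Thm_sharp}.\qed

\subsection{Distributional solutions}\label{Sec_distr}
Consider the model \eqref{model}, modified near $0$ so as to satisfy $(H_1)$ if an exponent is less than $1$. If $\min\{\alpha,\beta\}\le1$, then $(\alpha,\beta)\notin\overline{\cS_{A,B}}$ for all $A,B$. By Section \ref{Sec_conseq}, Theorem \ref{Thm_bound}(ii) then holds for distributional solutions. An example in the spirit of \cite{BM} shows that this region is exact.

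\begin{prop}
If $\alpha,\beta>1$, there are positive $a,b\in C(\overline D_1)$, smooth away from the origin, for which \eqref{sys}--\eqref{model} has an unbounded distributional solution in $D_1$.
\end{prop}

\begin{proof}
For large $\tau$ set
$$u:=\big(\tau-(2-1/\alpha)\log\tau\big)^{1/\beta},\qquad v:=\big(\tau-(2-1/\beta)\log\tau\big)^{1/\alpha}.$$
Since $u>\tau u'$ and $v>\tau v'$ for large $\tau$, these functions extend smoothly to $[0,+\infty)$, with negative second derivatives and value $0$ at $\tau=0$. Let $a:=-4\e^\tau u''/f(v)$ and $b:=-4\e^\tau v''/g(u)$. For large $\tau$ we have $f(v)=\e^\tau\tau^{1/\beta-2}$, so $f(v)\in L^1(D_1)$ and $a\to4(\beta-1)/\beta^2$ at the origin. Likewise $g(u)\in L^1(D_1)$ and $b\to4(\alpha-1)/\alpha^2$. There is no Dirac mass at the origin because $u',v'\to0$.
\end{proof}

\begin{remark}
At the ends of the critical curve, the argument of \cite{BM} removes every upper restriction on one nonlinearity. Assume $(H_1)$ and, for some $p\ge0$,
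$$\limsup_{t\to+\infty}\frac{\log f(t)}t\le p,\qquad\int_0^{+\infty}f(t)\e^{-pt}\dd t=+\infty.$$
This includes $f=\e^t$ and all $f$ with $\log f=o(t)$. Then the conclusions of Theorem \ref{Thm_bound} hold for all $A,B$. Indeed, by Lemma \ref{L1}, any sequence of solutions has a subsequence with $b_kg(u_k)\rightharpoonup\omega$ as measures and $v_k\to v$ a.e., where $v\ge0$ and $-\Delta v=\omega$. By Fatou's lemma $f(v)\in L^1_{loc}$. If $p\,\omega(\{x_0\})\ge4\pi$, then $v\ge\frac2p\log\frac r{|x-x_0|}$ in a disc $D_r(x_0)$, and $f(v)$ is not integrable there. So $p\,\omega(\{x_0\})<4\pi$ at every point. By Lemma \ref{BMlem}, $f(v_k)$ is bounded in some $L^{1+\eps}$ near $x_0$. Hence $u_k$, and then $v_k$, is bounded near $x_0$. The boundary is handled by Lemma \ref{Bdry}.
\end{remark}

\section{Existence: Proof of Theorem \ref{Thm_ex}}
We use the fixed-point index on the cone of nonnegative pairs in $C(\overline\Omega)^2$, with the homotopies of \cite[Section 5]{BMR}. For $s\ge0$ define the compact map
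$$\mathcal T_s(u,v):=(-\Delta)^{-1}\big(af(v+s),\,bg(u+s)\big).$$
If $(u,v)$ is a fixed point, then $(u+s,v+s)$ solves \eqref{sys}. Theorem \ref{Thm_bound}(i) needs no boundary condition, so it bounds $u+v+2s$ on the compact set of Lemma \ref{Bdry}. That lemma, applied to $f(\cdot+s)$ and $g(\cdot+s)$, then gives $s+\|u\|_\infty+\|v\|_\infty\le C$. Hence $\mathcal T_0$ has index $0$ on large balls.

If $(u,v)=t\,\mathcal T_0(u,v)$ with $t\in[0,1]$ and $(u,v)$ is small, testing the sum of the equations with the first eigenfunction gives $u=v=0$. So the index on small balls is $1$, and $\mathcal T_0$ has a nonzero fixed point. Since $f(0)=g(0)=0$, neither component vanishes identically. Both are positive by the strong maximum principle.\qed

\section{Open problems}
\begin{enumerate}
\item We have no closed formula for $\Gamma_{A,B}$ when $AB>1$, apart from the diagonal point of $\Gamma_{A,A}$. Theorem \ref{Thm_curve}(iii) rules out the natural candidate. How does $(\alpha-1)(\beta-1)$ behave along the curve as $\beta\to+\infty$?
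\item Above the hyperbola \eqref{hyp}, the constants in Theorem \ref{Thm_sharp} vary in a compact subset of $(0,+\infty)$. Is there a single pair of constants for which the model system has an unbounded sequence of solutions?
\item On $\Gamma_{A,B}$ with $AB>1$, which lower-order factors in \eqref{model}, beyond those allowed by $(H_2)$, preserve the estimates?
\end{enumerate}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $\varphi>0$ be the first eigenfunction of a disc $D\Subset\Omega$. Since $u,v\ge0$ and the outer normal derivative of $\varphi$ is negative, Green's formula gives
$$\int_D\big(af(v)+bg(u)\big)\varphi\le\lambda_1(D)\int_D(u+v)\varphi\,.$$
By superlinearity, $f(v),g(u),u,v$ are uniformly bounded in $L^1_{loc}(\Omega)$. Let $K'\subset\Omega$ be a compact neighbourhood of $K$. The difference between $u$ and the logarithmic potential of $af(v)\chi_{K'}$ is harmonic inside $K'$ and bounded in $L^1(K')$. Hence
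$$u(x)\le C+C\int_{K'}\log^+\frac1{|x-y|}\,f(v(y))\dd y\qquad\mbox{for }x\in K,$$
and similarly for $v$. This gives the $L^2$ bound on every compact set. Finally, $\log^+\frac1{|x-y|}\le\log\frac1\rho+\log^+\frac\rho{|x-y|}$, and the last term has $L^2$ norm $C\rho$. Since $f(v)\le W(1+u)$ and $g(u)\le W(1+v)$, the Cauchy--Schwarz inequality gives \eqref{logest}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Bdry}]
Let $z\in\partial\Omega$, and take an exterior tangent disc at $z$ of small radius $\rho=\rho(\Omega,\Lambda)$. Choose coordinates in which this disc is $D_\rho$ and $z=(\rho,0)$. The change of variables $x=\rho y/|y|^2$ turns \eqref{sys} into a system of the same form for $\tilde u,\tilde v$ in a domain $\widetilde\Omega\subset D_1$. The coefficients are $\tilde a(y)=\rho^2|y|^{-4}a(x)$ and $\tilde b(y)=\rho^2|y|^{-4}b(x)$.

As $\rho\to0$, the set $\widetilde\Omega\cap\{y_1>3/4\}$ converges smoothly, uniformly in $z$, to the corresponding cap of $D_{1/2}((1/2,0))$. For small $\rho$ it therefore contains the horizontal segment joining any of its points to the line $y_1=3/4$. In this set $(C_2)$ gives $\partial_1\log\tilde a\le(\Lambda\rho-4y_1)/|y|^2<0$, and likewise for $\tilde b$.

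For $s\in[7/8,1)$ let $\Sigma_s:=\widetilde\Omega\cap\{y_1>s\}$ and $y^s:=(2s-y_1,y_2)$. Put $w_1(y):=\tilde u(y^s)-\tilde u(y)$ and $w_2(y):=\tilde v(y^s)-\tilde v(y)$. Then $w_1,w_2\ge0$ on $\partial\Sigma_s$, and
$$-\Delta w_1\ge-Cw_2^-,\qquad-\Delta w_2\ge-Cw_1^-\qquad\mbox{in }\Sigma_s,$$
where $C$ depends on the solution but not on $s$. We claim that $w_1,w_2\ge0$ for all these $s$. This is immediate if $u$ or $v$ vanishes identically, so let $u,v>0$.

We argue as in \cite{BN}. Testing with $w_1^-,w_2^-$ and using Poincar\'e's inequality, we see that both negative parts vanish if the sets $\{w_i<0\}$ have sufficiently small measure. This is the case for $s$ near $1$. If $w_1,w_2\ge0$ for some $s$, they are superharmonic, and hence positive in $\Sigma_s$. The sets $\{w_i<0\}$ then have small measure for nearby values of $s$. The claim follows by continuation.

Consequently $u$ and $v$ are nondecreasing along the inner normal at $z$, up to distance $\rho/7$. We may take $K:=\{x\in\Omega:\dist(x,\partial\Omega)\ge\rho/7\}$.
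\end{proof}

\begin{proof}[Proof of Lemma \ref{Diag}]
By symmetry let $t_b\le t_a$, so that $\cb\le\ca$. Put $z:=\log(Y/X)$ and $\omega:=P-Q$. Then $z'=\omega$, $\omega'=\cb Y-\ca X$, and $\omega(\pm\infty)=0$ because $\mu=\nu$. On a component of $\{z<0\}$ the function $\omega$ would be strictly decreasing, with limit $\le0$ at the left end and $\ge0$ at the right end. This is impossible. The set $\{z>\log A\}$ is empty for the analogous reason. Thus
$$X\le Y\le AX.$$
Hence $\omega$ is nonincreasing on $[t_b,t_a]$ and nondecreasing on the two remaining half-lines. Let $t_*$ be its first zero in $[t_b,t_a]$. On $(-\infty,t_*]$ we have $\omega\ge0$, so $Y/X$ is nondecreasing there. Let $q_*:=P(t_*)=Q(t_*)$.

\textit{Case $q_*\le0$.} Let $t_1\le t_*$ be the zero of $Q$. Since $P\ge Q\ge0$ before $t_1$, \eqref{energy} with $\kappa_1=\kappa_2=A$ gives $(X+Y)(t_1)\ge1/A$. On $(t_1,t_*)$,
$$(Q^2+X+Y)'\ge Q\,(X+Y-2\cb Y)\ge0.$$
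After $t_*$ both $P$ and $Q$ are negative, so \eqref{energy} with $\kappa_1=\kappa_2=1$ gives
$$(\mu-1)^2\ge q_*^2+(X+Y)(t_*)\ge1/A.$$

\textit{Case $q_*>0$.} Let $\Sigma:=(P+Q)/2$ and $Z:=\sqrt{XY}$. For every constant $\kappa$,
$$(\Sigma^2+2\kappa Z)'=\Sigma\,(2\kappa Z-\ca X-\cb Y).$$
For $t>t_b$ we have $2Z\le\ca X+\cb Y\le AX+Y\le2AZ$. Put $\Phi:=\Sigma^2+2AZ$, and let $t_2>t_*$ be the zero of $\Sigma$. Taking $\kappa=1$ after $t_2$ and $\kappa=A$ on $(t_*,t_2)$, we get
$$(\mu-1)^2\ge2Z(t_2)\ge\Phi(t_*)/A.$$
It remains to prove that $\Phi(t_*)\ge1$.

Denote values at $t_b$ by the subscript $b$, and set $\rho:=\sqrt{Y_b/X_b}\ge1$ and $d:=A(Y_b-X_b)$. By \eqref{energy}, $P_bQ_b+A(X_b+Y_b)=1$. Therefore
$$\Phi_b=1+\frac{\omega_b^2}4-d\,\frac{\rho-1}{\rho+1},\qquad d=(1-P_bQ_b)\,\zeta,\qquad\mbox{where }\ \zeta:=\frac{\rho^2-1}{\rho^2+1}.$$
On $(-\infty,t_b)$ the monotonicity of $Y/X$ gives $m/n\le Y/X$. Hence $\big(A(Y-X)-\omega\big)'=A(mX-nY)\le0$ there, and $d\le\omega_b$. Since $0<Q_b\le P_b<1$, it follows that
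$$Q_b+\omega_b\ge Q_b+(1-Q_b)\zeta\ge\zeta.$$
If $\omega_b=0$, then $d=0$, $t_*=t_b$ and $\Phi(t_*)=1$.

Suppose that $\omega_b>0$. On $(t_b,t_*)$ we have ${\rm d}\omega/{\rm d}Q=AX/Y-1$, which is nonincreasing in $t$. So $\omega$ is a convex function of $Q\in[q_*,Q_b]$ which vanishes at $q_*>0$. This gives $\omega\le\omega_bQ/Q_b$, and thus $\Sigma=Q+\omega/2\ge(Q_b/\omega_b+1/2)\,\omega$. On the same interval $Z\ge\rho X$, so
$$2AZ-AX-Y\ge(2\rho-1)(AX-Y)=-(2\rho-1)\,\omega'\ge0.$$
Integrating $\Phi'$ from $t_b$ to $t_*$, we obtain $\Phi(t_*)-\Phi_b\ge(2\rho-1)\,\omega_b\,(Q_b/2+\omega_b/4)$. Using $d\le\omega_b$ and $2\rho-1\ge\rho$, we conclude that
$$\Phi(t_*)-1\ge\omega_b\Big(\frac\rho2(Q_b+\omega_b)-\frac{\rho-1}{\rho+1}\Big)\ge\omega_b\Big(\frac{\rho\zeta}2-\frac{\rho-1}{\rho+1}\Big)=\omega_b\,\frac{(\rho-1)(\rho^3+\rho-2)}{2(\rho^2+1)(\rho+1)}\ge0.$$
\end{proof}

\end{document}
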